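\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ob}[1]{\mathsf{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
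\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Coherence for linear logic and the homotopy groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the coherence problem for classical linear logic has a negative answer in every dimension, and we compute an obstruction. In the initial $*$-autonomous $(\infty,1)$-category, the proofs of a certain sequent of size linear in $k$ form an explicit finite cube complex. Its $r$-th homotopy group is the stable homotopy group of spheres $\pi^s_{r+1}$ once $k\ge 2r+4$. The $E_n$-monoidal variants of the logic yield the homotopy groups of $S^n$. It follows that linear logic cannot be interpreted in finite spectra with the circle as dualizing object, and that adding finitely many dimensions of coherence cells does not help.
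\end{abstract}

\section{Introduction}

A \emph{coherence problem} asks whether a calculus with strict equations can be interpreted in $(\infty,1)$-categories, where equations become homotopies. Nguyen and Uemura \cite{NU} turn this into a question about one object: take the initial model among the higher-dimensional ones, and ask whether its spaces of terms are sets. Uemura \cite{Uemura} answers this question by \emph{normalization} for a type theory with dependent functions and natural numbers, building on the two-dimensional theorem of Fiore and Saville \cite{FS}. He expects the method to apply when the equations of a theory have a computational meaning, and leaves its precise scope open. For dependent type theory the picture is now largely positive \cite{Cherradi,Maruyama,Petrowitsch}.

\emph{Multiplicative linear logic} \cite{Girard} is the calculus of tensor products and duality. Its models are the $*$-autonomous categories \cite{Barr}. Higher-dimensional models are common, since Spanier--Whitehead duality and Grothendieck--Verdier duality take place in $(\infty,1)$-categories. The calculus has cut elimination, its equality is decidable, and each sequent has only finitely many inequivalent proofs. It has no traces and does not require $\bot$ to be invertible. By the usual signs, it should be coherent.

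In this paper, we show that it is not, and that its higher coherence contains the homotopy groups of spheres. The phenomenon already occurs without propositional variables, for the sequents
\begin{equation}\label{eq:sequent}
\vdash\ \underbrace{\bot\otimes\bot,\ \dots,\ \bot\otimes\bot}_{k},\ \underbrace{\one,\ \dots,\ \one}_{k+1}.
\end{equation}
Normalization by gluing still works for these sequents. However, the normal forms it produces are cells of various dimensions rather than points.

\subsection{Contributions}

For $2\le n\le\infty$, let $\Pf_n(k)$ be the space of proofs of \eqref{eq:sequent} in the initial $E_n$-monoidal $*$-autonomous $(\infty,1)$-category. The usual symmetric logic is the case $n=\infty$, and the braided logic is the case $n=2$. We prove the following.
\begin{enumerate}
\item \emph{Stabilization} (Theorem~\ref{thm:stable}). There is an equivalence
\[
\colim_k \Pf_n(k)\simeq\Omega^{n+1}S^n .
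\]
Thus every element of every group $\pi_j(S^n)$ with $j>n\ge2$ is represented by a family of proofs, and the initial model is not $m$-truncated for any $m$.
\item \emph{Normalization} (Theorems~\ref{thm:norm} and~\ref{thm:range}). The space $\Pf_\infty(k)$ is equivalent to an explicit finite cube complex $K_k$ whose cubes are labelled binary forests, and
\[
\pi_r(K_k)\cong\pi^s_{r+1}\qquad\text{for }k\ge 2r+4 .
\]
\item \emph{Interpretations} (Theorem~\ref{thm:interp} and Corollary~\ref{cor:spectra}). We determine exactly when the calculus, or its $m$-truncated refinement, can be interpreted in a model whose dualizing object is invertible. For finite spectra with an odd-dimensional sphere as dualizing object, it cannot, whatever $m$ is.
\end{enumerate}
We give normal forms only for the sequents \eqref{eq:sequent} with $n=\infty$. We do not decide whether the fragment without units is coherent, and we do not claim that the range in (2) is sharp.

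\subsection{Organization}

Section~\ref{sec:models} defines the models and states the coherence problem. Section~\ref{sec:stab} proves the stabilization theorem. Section~\ref{sec:nf} introduces the complexes of normal forms, and Section~\ref{sec:norm} identifies them with spaces of proofs. These two sections are independent of Section~\ref{sec:stab}. Section~\ref{sec:coh} combines the results. Appendix~\ref{sec:chu} constructs the Chu models used in Section~\ref{sec:norm}.

\subsection{Preliminaries}

From now on \emph{$\infty$-category} means $(\infty,1)$-category, and we use the language of \cite{HTT,HA}. For a small symmetric monoidal $\infty$-category $\C$, we equip the $\infty$-category $\Psh(\C)$ of presheaves with Day convolution and regard $\C$ as a full subcategory of it. For $n=\infty$, the symbol $\Omega^nS^n$ means $\colim_j\Omega^jS^j$, and $\Omega^{n+1}S^n$ means its loop space. The space $\Omega^nS^n$ is the free grouplike $E_n$-space on one point \cite{May}. A map is \emph{$c$-connected} if, up to homotopy, it is obtained by attaching cells of dimension greater than $c$. For a monoidal $\infty$-category $\D$, we write $\Pic(\D)$ for its $\infty$-groupoid of invertible objects.

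\subsection{Related work}

Coherence for closed categories begins with Kelly and Mac Lane \cite{KM}. Free $*$-autonomous categories are described by proof nets modulo rewiring \cite{BCST,Hughes}. Heijltjes and Houston \cite{HH} show that this equivalence is PSPACE-complete. They use a parity invariant of proofs of sequents like \eqref{eq:sequent}, and the case $r=0$ of our theorem accounts for the two parities by $\pi_1^s=\mathbb Z/2$. Harington and Mimram \cite{HM} study $\infty$-categorical models of linear logic. To our knowledge, the higher homotopy groups of the initial model have not been considered before. Linear logic is not a cellular $\infty$-type theory in the sense of \cite{Uemura}, so our results do not conflict with the theorems there.

Stable homotopy groups are known to enter coherence once an invertible object is \emph{postulated} \cite{Dugger}. What is new here is that they occur in a calculus that inverts nothing. Corollary~\ref{cor:spectra} is a non-existence theorem of the kind proved by Lewis \cite{Lewis}.

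Several of our tools are adapted from earlier work. Localization by a telescope goes back to Kelly's well-pointed endofunctors \cite{Kelly}. In homotopy theory it needs an additional coherence, such as Voevodsky's cyclic permutation condition \cite{Robalo}; Lemma~\ref{lem:key} supplies this coherence in our case. The normalization proof uses Artin gluing as in \cite{Uemura}, together with the Chu construction \cite{Barr}. Shulman \cite{Shulman} uses these two constructions to prove conservativity results for ordinary $*$-autonomous categories. The bound in Theorem~\ref{thm:range} comes from an argument in the style of Quillen's proofs of homological stability.

\section{$*$-autonomous $\infty$-categories}\label{sec:models}

Fix $2\le n\le\infty$. An $E_n$-monoidal $\infty$-category has a tensor product with unit $\one$ and a natural braiding $A\otimes B\simeq B\otimes A$. It is \emph{closed} if each functor $-\otimes A$ has a right adjoint $[A,-]$.

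\begin{definition}
An \emph{$n$-model} is a closed $E_n$-monoidal $\infty$-category with an object $\bot$ that is \emph{dualizing}: writing $A^*=[A,\bot]$, the canonical map $A\to A^{**}$ is an equivalence for every $A$. A \emph{morphism} of $n$-models is an $E_n$-monoidal functor $F$ that preserves internal homs, together with an equivalence $F\bot\simeq\bot$.
\end{definition}

The small $n$-models form a presentable $\infty$-category. Indeed, $\C$ is closed exactly when the endofunctor $(X,A)\mapsto(X\otimes A,A)$ of $\C\times\C^{\simeq}$ is a left adjoint. Left adjoint functors and Beck--Chevalley squares form a presentable $\infty$-category \cite[Section 2.3]{NU}. The choice of $\bot$ and the invertibility of $A\to A^{**}$ are imposed by further pullbacks along accessible right adjoints.

We write $\I_n$ for the initial $n$-model. It also maps to every locally small $n$-model, because $\one$ and $\bot$ generate a small full submodel.

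In an $n$-model, put
\[
N=[\bot,\one],\qquad U=N\otimes\bot,
\]
and let $\eps:U\to\one$ be the evaluation map. The case $A=\one$ of the dualizing condition says that
\begin{equation}\label{eq:scalar}
-\otimes\bot:\ \Map(X,\one)\to\Map(X\otimes\bot,\bot)\quad\text{is an equivalence for all }X.
\end{equation}
In particular $N\simeq(\bot\otimes\bot)^*$. A proof of $\vdash A_1,\dots,A_m$ is a map $A_1^*\otimes\dots\otimes A_m^*\to\bot$. The space of proofs of \eqref{eq:sequent} is therefore
\[
\Pf_n(k):=\Map_{\I_n}(U^{\otimes k},\one)\simeq\Map_{\I_n}(N^{\otimes k}\otimes\bot^{\otimes (k+1)},\bot).
\]
Tensoring with $\eps$ gives maps $\Pf_n(k)\to\Pf_n(k+1)$.

\subsection{Coherence problems}

For $m\ge0$, let $\tau_m\I_n$ be obtained from $\I_n$ by $m$-truncating all mapping spaces. Truncation preserves finite products, so $\tau_m\I_n$ is an $n$-model. It is initial among the $n$-models with $m$-truncated mapping spaces. In particular, $\tau_0\I_\infty$ is the initial $*$-autonomous category. Its morphisms are the proofs of multiplicative linear logic without variables, modulo the usual equivalence.

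\begin{problem}[Coherence problem]\label{prb}
Is $\I_n\to\tau_0\I_n$ an equivalence? If not, is $\I_n\to\tau_m\I_n$ an equivalence for some $m$?
\end{problem}

An \emph{interpretation} of the ordinary calculus in an $n$-model $\D$ is a morphism $\tau_0\I_n\to\D$. The first question has a positive answer if and only if such an interpretation exists for every $\D$, since a retract of a set is a set. The initial model is a retract of the free model on any set of variables. A negative answer for $\I_n$ is therefore a negative answer for all free models.

\section{Stabilization}\label{sec:stab}

Let $\C$ be a small $n$-model. We compute the effect of inverting $\eps$ in $\C$.

\subsection{The evaluation map}

Consider the maps $p=U\otimes\eps$ and $q=\eps\otimes U$ from $U\otimes U$ to $U$. They are two sides of the \emph{interchange square}
\begin{equation}\label{eq:interchange}
\begin{tikzcd}
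U\otimes U\arrow[r,"p"]\arrow[d,"q"'] & U\arrow[d,"\eps"]\\
U\arrow[r,"\eps"'] & \one ,
\end{tikzcd}
\end{equation}
which exhibits both of them as lifts of $\eps\otimes\eps$ along $\eps$.

\begin{lemma}\label{lem:key}
The maps $p$ and $q$ are homotopic as lifts of $\eps\otimes\eps$. Equivalently, the identity of $U$ is a diagonal filler of \eqref{eq:interchange} between its two copies of $U$, in either direction.
\end{lemma}

\begin{proof}
Put $B=N\otimes\bot\otimes N$, so that $U\otimes U=B\otimes\bot$. Consider
\[
\Map(B,N)\xrightarrow{\ j=-\otimes\bot\ }\Map(B\otimes\bot,U)\xrightarrow{\ \eps_*\ }\Map(B\otimes\bot,\one).
\]
The composite is an equivalence by the definition of $N$.

We have $q=j(\eps\otimes N)$. The map $\bot\otimes\eps:(\bot\otimes N)\otimes\bot\to\bot$ is, by \eqref{eq:scalar}, homotopic to $\lambda\otimes\bot$ for some $\lambda:\bot\otimes N\to\one$. Hence $p=N\otimes\bot\otimes\eps$ is homotopic to $j(N\otimes\lambda)$.

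Transport the identifications $\eps p\simeq\eps\otimes\eps\simeq\eps q$ along these homotopies. Both lifts then come from points of the fiber of $\eps_*\circ j$ over $\eps\otimes\eps$. That fiber is contractible.
\end{proof}

\subsection{The localization}

Define
\[
Q(A,B)=\colim_k\Map(A\otimes U^{\otimes k},B),
\]
where the transition maps apply $\eps$ to the last factor. Let $W$ be the class of composites of equivalences and maps of the form $X\otimes\eps$. Thanks to the braiding, $W$ is closed under tensoring with any object on either side.

\begin{lemma}\label{lem:local}
The presheaf $Q(-,B)$ inverts $W$.
\end{lemma}

\begin{proof}
Put $Y_k=\Map(X\otimes U^{\otimes k},B)$ and $Y'_k=\Map(X\otimes U\otimes U^{\otimes k},B)$. The map $Q(X\otimes\eps,B)$ is the colimit of a ladder $Y_\bullet\to Y'_\bullet$. Braid the new copy of $U$ past $U^{\otimes k}$. This identifies the $k$-th square of the ladder with the image of \eqref{eq:interchange} under $\Map(X\otimes U^{\otimes k}\otimes-,B)$. By Lemma~\ref{lem:key}, this square has a diagonal filler $Y'_k\to Y_{k+1}$.

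Since the poset $\mathbb N$ is freely generated by the arrows $k\to k+1$, the fillers extend the ladder to a single sequence $Y_0\to Y'_0\to Y_1\to Y'_1\to\cdots$. Both rows are cofinal in this sequence.
\end{proof}

\begin{lemma}\label{lem:unit}
Any functor that inverts $W$ inverts the map $i_B=[\eps,B]:B\to[U,B]$.
\end{lemma}

\begin{proof}
Consider
\[
B\otimes U\xrightarrow{\ i_B\otimes U\ }[U,B]\otimes U\xrightarrow{\ \mathrm{ev}\ }B\xrightarrow{\ i_B\ }[U,B].
\]
The first two maps compose to $B\otimes\eps$. The composite of the last two has transpose $\mathrm{ev}\circ([U,B]\otimes p)$, while $[U,B]\otimes\eps$ has transpose $\mathrm{ev}\circ([U,B]\otimes q)$. These are homotopic by Lemma~\ref{lem:key}. Thus both composites lie in $W$, and the two-out-of-six property applies.
\end{proof}

\begin{proposition}\label{prop:loc}
Let $\gamma:\C\to\C_\eps$ be the localization at $W$.
\begin{enumerate}
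\item The natural map $Q(A,B)\to\Map(\gamma A,\gamma B)$ is an equivalence.
\item $\C_\eps$ is an $n$-model in which $\bot$ is invertible, and $\gamma$ is a morphism. Every morphism from $\C$ to an $n$-model with invertible $\bot$ factors uniquely through $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The presheaf $Q(-,B)$ is the colimit of the representable presheaves $[U^{\otimes k},B]$. Up to a braiding, the transition maps are the maps $i_{[U^{\otimes k},B]}$. By Lemma~\ref{lem:unit}, the functor $\gamma_!:\Psh(\C)\to\Psh(\C_\eps)$ therefore inverts $B\to Q(-,B)$. Its right adjoint $\gamma^*$ is fully faithful, and its image consists of the presheaves that invert $W$. By Lemma~\ref{lem:local}, $Q(-,B)$ lies in this image. Hence $Q(-,B)\simeq\gamma^*\gamma_!B=\Map(\gamma-,\gamma B)$.

(2) Localization of $\infty$-categories at classes of maps preserves finite products \cite[Section 4.1.7]{HA}. Thus $\C_\eps$ is $E_n$-monoidal, and $\gamma$ is the universal $E_n$-monoidal functor that inverts $\eps$. By (1), the canonical map
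\[
\Map(\gamma X,\gamma[A,B])\to\Map(\gamma X\otimes\gamma A,\gamma B)
\]
is a colimit of the equivalences $\Map(X\otimes U^{\otimes k},[A,B])\simeq\Map(X\otimes A\otimes U^{\otimes k},B)$. Since $\gamma$ is essentially surjective, $\C_\eps$ is closed, $\gamma$ preserves internal homs, and $\gamma\bot$ is dualizing. The map $\gamma\eps$ exhibits $\gamma N$ as an inverse of $\gamma\bot$.

If $\bot$ is invertible in $\D$, then the evaluation map $[\bot,\one]\otimes\bot\to\one$ of $\D$ is an equivalence. So any morphism $\C\to\D$ inverts $\eps$ and factors uniquely through $\gamma$. The resulting functor preserves internal homs, because $\gamma$ does and is essentially surjective.
\end{proof}

\subsection{Stabilization results}

Regard $\Omega^nS^n$ as an $E_n$-monoidal $\infty$-groupoid. All its objects are invertible, so it is an $n$-model with the generator as $\bot$. The morphism $\I_n\to\Omega^nS^n$ assigns to each object a \emph{degree} in $\pi_0\Omega^nS^n=\mathbb Z$. Degree is additive, $\deg\bot=1$, and $\deg[A,B]=\deg B-\deg A$.

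\begin{theorem}\label{thm:stable}
There is an equivalence of $n$-models $(\I_n)_\eps\simeq\Omega^nS^n$. Hence, for objects $A$ and $B$ of $\I_n$,
\[
\colim_k\Map(A\otimes U^{\otimes k},B)\simeq
\begin{cases}\Omega^{n+1}S^n&\text{if }\deg A=\deg B,\\ \emptyset&\text{otherwise.}\end{cases}
\]
In particular, $\colim_k\pi_r\Pf_n(k)\cong\pi_{r+n+1}(S^n)$ for finite $n$, and $\colim_k\pi_r\Pf_\infty(k)\cong\pi^s_{r+1}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:loc}(2), $(\I_n)_\eps$ is initial among the $n$-models with invertible $\bot$. Let $\D$ be such a model. An $E_n$-monoidal functor $\Omega^nS^n\to\D$ lands in $\Pic(\D)$. It preserves internal homs, because $[A,B]\simeq B\otimes A^{-1}$ for invertible $A$. A morphism $\Omega^nS^n\to\D$ is therefore an $E_n$-map to $\Pic(\D)$ with an identification of the image of the generator with $\bot$. The space of these is contractible by freeness. So $\Omega^nS^n$ is initial as well.

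The formula now follows from Proposition~\ref{prop:loc}(1), since the mapping spaces of an $\infty$-groupoid are its path spaces.
\end{proof}

\section{Normal forms}\label{sec:nf}

In this section and the next, $n=\infty$ and $\I=\I_\infty$.

\subsection{Semantic setup}

Let $\V$ be the $\infty$-category of \emph{species}, that is, of space-valued presheaves on the groupoid of pairs $(E,V)$ of finite sets. With Day convolution, $\V$ is the free presentably symmetric monoidal $\infty$-category on two objects $f$ and $x$. The object $f^{\otimes a}\otimes x^{\otimes b}$ is represented by a pair of cardinalities $(a,b)$.

\begin{definition}
A \emph{splitting structure} in a symmetric monoidal $\infty$-category consists of objects $\ob f,\ob x,\ob d$, maps
\[
\iota:\ob x\to\ob d,\qquad \varphi_+,\varphi_-:\ob f\otimes\ob d\to\one,
\]
and a homotopy $h$ between two maps $\ob f\otimes\ob d\otimes\ob d\to\ob d$. The first of these applies $\varphi_+$ to the first copy of $\ob d$, and the second applies $\varphi_-$ to the second copy.
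\end{definition}

When the relevant internal homs and pullback exist, the data $(\varphi_+,\varphi_-,h)$ are the same as a map from $\ob f$ to
\[
S(\ob d):=[\ob d,\one]\times_{[\ob d\otimes\ob d,\ob d]}[\ob d,\one].
\]

\begin{example}\label{ex:canonical}
In an $\infty$-model, both legs of the pullback defining $S(\bot)$ are equivalences, by \eqref{eq:scalar}. Thus $S(\bot)\simeq N$. This gives a \emph{canonical} splitting structure with $\ob f=N$, $\ob x=\ob d=\bot$, $\iota=\mathrm{id}$ and $\varphi_+=\eps$. It is preserved by morphisms of models. The map $\varphi_-$ also exhibits $N$ as $[\bot,\one]$, so it differs from $\eps$ by an automorphism of $N$.
\end{example}

\begin{definition}
A \emph{normal form algebra} is a commutative algebra $R$ in $\V$ together with a splitting structure in $\Mod_R(\V)$ in which $\ob f=R\otimes f$ and $\ob x=R\otimes x$. We denote it by $(R,L)$, where $L=\ob d$. A \emph{morphism} $(R,L)\to(R',L')$ consists of an algebra map $R\to R'$, an $R$-linear map $L\to L'$, homotopies expressing compatibility with $\iota$ and $\varphi_\pm$, and a $2$-homotopy expressing compatibility with $h$.
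\end{definition}

\begin{construction}\label{con:gamma}
Let $\W$ be a locally small symmetric monoidal $\infty$-category with a splitting structure. Define a lax symmetric monoidal functor $\nu:\W\to\V$ by
\[
(\nu Z)(E,V)=\Map(\ob f^{\otimes E}\otimes\ob x^{\otimes V},Z).
\]
Applying $\nu$ to the structure, and using the units $f\to\nu\ob f$ and $x\to\nu\ob x$, we obtain a normal form algebra $\Gamma(\W)=(\nu\one,\nu\ob d)$.

Two operations induce morphisms between such algebras. One is applying a symmetric monoidal functor that preserves the splitting structure. The other is restricting the structure along maps $\ob f'\to\ob f$ and $\ob x'\to\ob x$. Note that $\Gamma(\Mod_R(\V))\simeq(R,L)$ for every normal form algebra $(R,L)$.
\end{construction}

For the canonical structure in $\I$, the value of $\nu\one$ on a pair of $k$-element sets is $\Pf_\infty(k)$. The multiplication of $\nu\one$ is the tensor product of proofs.

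\subsection{Normal forms}

\begin{construction}\label{con:K}
\emph{Trees} and \emph{components} are given by the grammar
\[
t::=v\mid\langle t,t'\rangle_e,\qquad\qquad c::=\varphi_+(e,t)\mid\varphi_-(e,t),
\]
where $e$ is a \emph{node label} and $v$ is a \emph{leaf label}. An occurrence of $\langle-,-\rangle_e$ is an \emph{inner node}. A \emph{normal form} on $(E,V)$ is an unordered collection of components that uses each element of $E$ exactly once as a node label and each element of $V$ exactly once as a leaf label.

To a normal form we assign a cube, with one coordinate for each inner node. The two faces at an inner node $\langle t,t'\rangle_e$ are as follows.
\begin{itemize}
\item Face $0$: replace $\langle t,t'\rangle_e$ by $t'$, and add the component $\varphi_+(e,t)$.
\item Face $1$: replace $\langle t,t'\rangle_e$ by $t$, and add the component $\varphi_-(e,t')$.
\end{itemize}
Face operations at distinct nodes commute, so the cubes glue to a finite complex $K(E,V)$. We write $K_k$ for $K(E,V)$ with $E=V=\{1,\dots,k\}$. A normal form in $K_k$ with $m$ components has dimension $k-m$.

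Define $T(E,V)$ in the same way, from collections of components together with one additional bare tree. Union of collections makes $K$ a strictly commutative monoid in topological species and makes $T$ a $K$-module. Let $\iota$ pick out the tree with one leaf. For collections $r,r'$ of components, put
\[
\varphi_\pm(e,\,r\cdot t)=r\cdot\varphi_\pm(e,t),\qquad
h(e,\,r\cdot t,\,r'\cdot t')=r\cdot r'\cdot\langle t,t'\rangle_e,
\]
where the coordinate of the new inner node is the parameter of the homotopy. These maps commute with faces, and the two ends of $h$ are the required ones.

Day convolution of topological species is a finite sum of finite products, so it preserves weak equivalences. Thus $(K,T)$ defines a normal form algebra.
\end{construction}

\begin{proposition}\label{prop:initial}
$(K,T)$ is the initial normal form algebra.
\end{proposition}

\begin{proof}
A \emph{cell of degree $(a,b)$} is the tensor product of $f^{\otimes a}\otimes x^{\otimes b}$ with the boundary inclusion of a cube. For an unlabelled tree $t$, let $|t|$ be its number of inner nodes. Labelled trees have no automorphisms, and the faces of a cube involve only smaller trees. Hence, attaching cells in order of increasing $|t|$:
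\begin{itemize}
\item $K$ is built as a commutative monoid from cells $\varphi_\pm(t)$ of degree $(|t|+1,|t|+1)$;
\item $T$ is built as a $K$-module from cells $t$ of degree $(|t|,|t|+1)$.
\end{itemize}

These strict cell attachments are also cell attachments of algebras and modules in $\V$. To see this, let $Z$ be a species that is empty at $(\emptyset,\emptyset)$. The group $\Sigma_m$ acts freely on $Z^{\otimes m}$, because it permutes disjoint nonempty blocks of labels. So the strict symmetric powers of $Z$ are homotopy symmetric powers. For a cell $Z\to Z'$ as above, $\Sym(Z')$ is built from $\Sym(Z)$ by attaching free modules along inclusions of CW complexes. Strict relative tensor products with such modules compute derived ones. This covers both the pushouts of algebras and the tensor products with $T$.

It follows that $f\otimes T$ and $f\otimes T\otimes_KT$ are cell modules, with cells $f\otimes t$ and $f\otimes t\otimes t'$. Each of the data constituting a morphism $(K,T)\to(R,L)$ can therefore be given cell by cell. The space of morphisms is the limit of spaces $M_j$, where $M_j$ parametrizes these data on the cells of degree $(a,b)$ with $a\le j$.

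A point of $M_0$ is a map $x\to L$ together with a homotopy to $\iota$. So $M_0$ is contractible. A point of $M_j$ is extended to $M_{j+1}$ in two steps.

First, for each sign and each $t$ with $|t|=j$, we choose the image of the cell $\varphi_\pm(t)$, and the compatibility with $\varphi_\pm$ on the cell $f\otimes t$. The map $\varphi_\pm$ carries the latter cell identically onto the former. Thus we are choosing a filler of a given sphere, together with a path to the filler prescribed by the map $\varphi_\pm$ of $(R,L)$. This is a contractible choice.

Second, for $|t|+|t'|=j$, we choose the image of the cell $\langle t,t'\rangle$, and the compatibility with $h$ on the cell $f\otimes t\otimes t'$. The homotopy $h$ carries the cylinder on the latter cell identically onto the former. This choice is contractible for the same reason.

Hence all the spaces $M_j$ are contractible, and so is their limit.
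\end{proof}

\subsection{Running example}\label{sec:example}

The complex $K_1$ consists of two points. The complex $K_2$ has eight vertices and eight edges. With node labels $a,b$ and leaf labels $u,v$, four of the edges form the cycle
\[
\begin{tikzcd}[column sep=huge]
\varphi_+(a,v)\,\varphi_+(b,u)\arrow[r,no head,"{\varphi_+(a,\langle u,v\rangle_b)}"]\arrow[d,no head,"{\varphi_+(b,\langle v,u\rangle_a)}"'] &
\varphi_+(a,u)\,\varphi_-(b,v)\arrow[d,no head,"{\varphi_-(b,\langle u,v\rangle_a)}"]\\
\varphi_-(a,u)\,\varphi_+(b,v)\arrow[r,no head,"{\varphi_-(a,\langle v,u\rangle_b)}"'] &
\varphi_-(a,v)\,\varphi_-(b,u).
\end{tikzcd}
\]
Exchanging $u$ and $v$ gives a second, disjoint cycle. Thus $K_2\cong S^1\sqcup S^1$.

\section{Normalization models}\label{sec:norm}

Artin gluing produces closed $\infty$-categories, but the glued copy of $\bot$ need not be dualizing. We repair this with the Chu construction.

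\subsection{Chu models}

\begin{proposition}\label{prop:chu}
Let $\G$ be a presentably symmetric monoidal $\infty$-category and $\ob d$ an object of $\G$. There are a locally small $\infty$-model $\K$ and a symmetric monoidal functor $P:\K\to\G$ with $P\bot\simeq\ob d$, such that for all $Z,Z'\in\K$ the following square is a pullback:
\begin{equation}\label{eq:chu}
\begin{tikzcd}
P[Z,Z']\arrow[r]\arrow[d] & {[PZ,PZ']}\arrow[d]\\
{[P(Z'^*),P(Z^*)]}\arrow[r] & {[PZ\otimes P(Z'^*),\ob d]}.
\end{tikzcd}
\end{equation}
Here all maps are obtained by applying $P$ to evaluation maps.
\end{proposition}

The proof is in Appendix~\ref{sec:chu}. Take $Z=\bot$ and $Z'=\one$. Then \eqref{eq:chu} says that the image under $P$ of the canonical splitting structure of $\K$ induces an equivalence
\begin{equation}\label{eq:PN}
PN\simeq S(\ob d).
\end{equation}

\subsection{The normalization model}

Let $\W=\Mod_K(\V)$. By Proposition~\ref{prop:initial}, there is a unique morphism
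\[
(K,T)\to\Gamma(\I)\simeq\Gamma(\Psh(\I)).
\]
Its algebra part lifts $\nu$ to a functor $\Psh(\I)\to\W$. This functor has a symmetric monoidal left adjoint $F:\W\to\Psh(\I)$, with $F(K\otimes f)\simeq N$ and $F(K\otimes x)\simeq\bot$.

Let $\G$ be the Artin gluing. Its objects are the triples
\[
(Y\in\W,\quad c\in\Psh(\I),\quad FY\to c),
\]
and its tensor product is computed componentwise. It is presentably symmetric monoidal. The projection $\pi:\G\to\Psh(\I)$ has the left adjoint $c\mapsto(\emptyset,c)$, and this adjunction satisfies the projection formula. Hence $\pi$ preserves limits and internal homs.

Now transpose the remaining data of the morphism $(K,T)\to\Gamma(\I)$. The module part becomes a map $FT\to\bot$. The compatibilities with $\iota$, $\varphi_\pm$ and $h$ say exactly that the splitting structures of $\W$ and $\Psh(\I)$ are the two projections of a splitting structure in $\G$, with
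\[
\ob f=(K\otimes f,\,N),\qquad\ob x=(K\otimes x,\,\bot),\qquad\ob d=(T,\,\bot).
\]
If $FY\to c$ is an equivalence, then a map from $(Y,c)$ to $(Y',c')$ is just a map $Y\to Y'$. This applies to all tensor products of copies of $\ob f$ and $\ob x$. Projecting to $\W$ therefore gives an equivalence
\begin{equation}\label{eq:gammaG}
\Gamma(\G)\simeq\Gamma(\W)\simeq(K,T).
\end{equation}

Apply Proposition~\ref{prop:chu} to $(\G,\ob d)$. Let the \emph{normalization model} $\M\subset\K$ be the full subcategory of those $Z$ for which $\pi PZ$ is representable and the comparison map $\pi P(Z^*)\to[\pi PZ,\bot]$ is an equivalence.

\begin{lemma}
$\M$ is a submodel of $\K$, and $\pi P:\M\to\I$ is a morphism of $\infty$-models.
\end{lemma}

\begin{proof}
The unit lies in $\M$ because $\pi\ob d=\bot$. The subcategory $\M$ is closed under duals because $\bot$ is dualizing in $\I$.

For $Z,Z'\in\M$, apply $\pi$ to the square \eqref{eq:chu} for $[Z,Z'^*]\simeq(Z\otimes Z')^*$. The two maps into the lower right corner become equivalences, so the diagonal does too. The diagonal is the comparison map for $Z\otimes Z'$. Thus $\M$ is closed under tensor products.

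By definition, $\pi P$ preserves $\bot$ and duals on $\M$. The formula $[Z,Z']\simeq(Z\otimes Z'^*)^*$ takes care of internal homs.
\end{proof}

\subsection{Normalization results}

\begin{theorem}\label{thm:norm}
The morphism $(K,T)\to\Gamma(\I)$ is an equivalence. In particular $\Pf_\infty(k)\simeq K_k$. Under these equivalences, the stabilization map is the inclusion $K_k\subset K_{k+1}$ that adds the component $\varphi_+(k+1,k+1)$.
\end{theorem}

\begin{proof}
By initiality, $\pi P:\M\to\I$ has a section which is a morphism of models. Composing it with $P$ gives a symmetric monoidal functor $\Phi:\I\to\G$ with $\pi\Phi\simeq\mathrm{id}$ and $\Phi\bot\simeq\ob d$.

Let $\G^\Phi$ denote $\G$ equipped with the image under $\Phi$ of the canonical splitting structure. By \eqref{eq:PN}, this structure identifies $\Phi N$ with $S(\ob d)$. So the splitting structure of $\G$ is the restriction of that of $\G^\Phi$ along maps
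\[
\ob f\to S(\ob d)\simeq\Phi N,\qquad \ob x\xrightarrow{\ \iota\ }\ob d\simeq\Phi\bot .
\]
The functor $\pi$ sends both of these maps to equivalences, because it sends the splitting structure of $\G$ to the canonical one. Construction~\ref{con:gamma} gives morphisms of normal form algebras
\[
\Gamma(\I)\xrightarrow{\ \Phi\ }\Gamma(\G^\Phi)\longrightarrow\Gamma(\G)\xrightarrow{\ \pi\ }\Gamma(\I).
\]
On underlying spaces, the composite is precomposition with tensor products of these two equivalences. It is therefore an equivalence.

Thus $\Gamma(\I)$ is a retract of $\Gamma(\G)$, which is initial by \eqref{eq:gammaG} and Proposition~\ref{prop:initial}. A retract of an initial object is initial, so $(K,T)\to\Gamma(\I)$ is an equivalence. The last assertion holds because this equivalence is multiplicative and sends $\varphi_+(e,v)$ to $\eps$.
\end{proof}

By Section~\ref{sec:example}, the proofs of $\vdash\bot\otimes\bot,\bot\otimes\bot,\one,\one,\one$ form two circles. So coherence already fails for this sequent.

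\section{Coherence results}\label{sec:coh}

\subsection{The stable range}

\begin{theorem}\label{thm:range}
The inclusion $K_k\subset K_{k+1}$ is $(\lfloor k/2\rfloor-1)$-connected, and $\bigcup_kK_k\simeq\Omega^{\infty+1}S^\infty$. Consequently
\[
\pi_r\Pf_\infty(k)\cong\pi_r(K_k)\cong\pi^s_{r+1}\qquad\text{for }k\ge2r+4 .
\]
\end{theorem}

\begin{proof}
The union is identified by Theorems~\ref{thm:stable} and~\ref{thm:norm}. The last assertion follows from this and the connectivity bound. We prove the bound $c(k)=\lfloor k/2\rfloor-1$ by induction on $k$. It is vacuous for $k\le1$. Let $k\ge2$, and put $A=K_k$ and $B=K_{k+1}$.

Call a component \emph{trivial} if it has the form $\varphi_\pm(e,v)$ with $v$ a leaf. Let $M$ be a set of $j+1$ trivial components whose node labels are distinct, whose leaf labels are distinct, and all of whose labels are at most $k$. Let $B_M\subset B$ be the subcomplex of normal forms containing $M$, and put $A_M=A\cap B_M$. Then
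\[
(B_M,A_M)\cong(K_{k-j},K_{k-1-j}).
\]

Let $B'$ be the union of the subcomplexes $B_M$. A normal form outside $B'$ has at most two trivial components, since each of them must use the node label $k+1$ or the leaf label $k+1$. Its other components have at least two leaves each. Its dimension is therefore at least $(k-1)/2$, which exceeds $c(k)$. So $A\cup B'\to B$ is $c(k)$-connected.

The subcomplexes $B_M$ with $|M|=1$ cover $B'$, and their nonempty intersections are the $B_M$. Hence $A\cup B'$ is equivalent, under $A$, to the union of a sequence $A\subset Z_0\subset Z_1\subset\cdots$ in which $Z_j$ is obtained by attaching the products of pairs
\[
(\Delta^j,\partial\Delta^j)\times(B_M,A_M),\qquad |M|=j+1 .
\]
By induction, each of these products is $(j+c(k-1-j))$-connected. For $j\ge1$ we have $j+c(k-1-j)\ge c(k)$. Thus $Z_0\to B$ is $c(k)$-connected.

Now let $|M|=1$. By Theorem~\ref{thm:norm}, the square of inclusions
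\[
\begin{tikzcd}[row sep=small]
A_M\arrow[r]\arrow[d] & B_M\arrow[d]\\
A\arrow[r] & B
\end{tikzcd}
\]
is obtained by applying $\Map(U^{\otimes(k-1)}\otimes-,\one)$ to the interchange square of $\varphi_\pm$ and $\eps$. By Example~\ref{ex:canonical}, that square is equivalent to \eqref{eq:interchange}. Lemma~\ref{lem:key} therefore gives a diagonal filler $B_M\to A$. The space $Z_0$ is the homotopy pushout of $A$ and the $B_M$ along the $A_M$. So $Z_0\to B$ is homotopic, relative to $A$, to a map into $A$.

Any map $(D^i,S^{i-1})\to(B,A)$ with $i\le c(k)$ can thus be deformed, relative to its boundary, first through $Z_0$ and then into $A$. This proves the bound.
\end{proof}

\begin{corollary}
Both questions in Problem~\ref{prb} have a negative answer, for every $2\le n\le\infty$.
\end{corollary}

\begin{proof}
The sphere $S^n$ with $n\ge2$ has infinitely many nonzero homotopy groups \cite{Serre}, and infinitely many stable homotopy groups of spheres are nonzero \cite{Adams}. Apply Theorem~\ref{thm:stable}.
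\end{proof}

\subsection{Interpretations}

The classes we have found obstruct interpretations in naturally occurring models.

\begin{theorem}\label{thm:interp}
Let $\D$ be an $n$-model in which $\bot$ is invertible, and let $b:\Omega^nS^n\to\Pic(\D)$ be the $E_n$-map classifying $\bot$. For every $m\ge0$, the space of morphisms $\tau_m\I_n\to\D$ is equivalent to the space of $E_n$-factorizations of $b$ through the Postnikov truncation $\tau_{\le m+1}\Omega^nS^n$.
\end{theorem}

\begin{proof}
Consider the morphism $\Omega^nS^n\simeq(\I_n)_\eps\to(\tau_m\I_n)_\eps$. It is essentially surjective. By Proposition~\ref{prop:loc}(1), it acts on mapping spaces by $m$-truncation, since truncation commutes with sequential colimits. So $(\tau_m\I_n)_\eps\simeq\tau_{\le m+1}\Omega^nS^n$.

By Proposition~\ref{prop:loc}(2), morphisms $\tau_m\I_n\to\D$ are therefore the same as $E_n$-maps $\tau_{\le m+1}\Omega^nS^n\to\Pic(\D)$ that send the generator to $\bot$. By freeness of $\Omega^nS^n$, these are the factorizations of $b$.
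\end{proof}

Every finite spectrum is dualizable, so every sphere $S^d$ is a dualizing object in the $\infty$-category of finite spectra.

\begin{corollary}\label{cor:spectra}
Let $\D$ be the $\infty$-model of finite spectra with $\bot=S^d$, where $d$ is odd. For every $m\ge0$, no $\infty$-model with $m$-truncated mapping spaces admits a morphism to $\D$. In particular, multiplicative linear logic has no interpretation in $\D$, and no ordinary $*$-autonomous category presents $\D$ by a structure-preserving localization.
\end{corollary}

\begin{proof}
A model with $m$-truncated mapping spaces receives a morphism from $\tau_m\I_\infty$. By Theorem~\ref{thm:interp}, it suffices to show that $b$ is nonzero on homotopy groups of arbitrarily high degree.

One-point compactification of real vector spaces is symmetric monoidal. Hence, for $d=1$, the map $b$ factors as
\[
\Omega^\infty S^\infty\longrightarrow\mathbb Z\times BO\longrightarrow\Pic(\D).
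\]
In degree $8j+2$, the second map induces the $J$-homomorphism $\pi_{8j+1}(O)\to\pi^s_{8j+1}$. By Adams \cite[Theorems 1.2 and 1.3]{Adams}, for $j\ge1$ there is an element of $\pi^s_{8j+2}$ with nonzero image in $\pi_{8j+2}(BO)=\mathbb Z/2$, and $J$ is injective on this group. So $b$ takes a value of order two on $\pi_{8j+2}$.

For general $d$, the effect of $b$ on homotopy groups is multiplied by $d$. For odd $d$ it remains nonzero.
\end{proof}

The same conclusion holds for every extension of multiplicative linear logic, such as those with additives or exponentials, because its category of proofs is an ordinary $*$-autonomous category.

\begin{thebibliography}{99}
\bibitem{Adams} J.~F. Adams. On the groups $J(X)$, IV. \emph{Topology} 5 (1966), 21--71.
\bibitem{Barr} M.~Barr. \emph{$*$-Autonomous Categories}. With an appendix by P.-H. Chu. Lecture Notes in Mathematics 752, Springer, 1979.
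\bibitem{BCST} R.~Blute, J.~R.~B. Cockett, R.~A.~G. Seely and T.~Trimble. Natural deduction and coherence for weakly distributive categories. \emph{J. Pure Appl. Algebra} 113 (1996).
\bibitem{Cherradi} E.~M. Cherradi. Internal languages of locally cartesian closed $(\infty,1)$-categories. arXiv:2509.03371.
\bibitem{Dugger} D.~Dugger. Coherence for invertible objects and multigraded homotopy rings. \emph{Algebr. Geom. Topol.} 14 (2014).
\bibitem{FS} M.~Fiore and P.~Saville. Coherence and normalisation-by-evaluation for bicategorical cartesian closed structure. \emph{LICS} 2020.
\bibitem{Girard} J.-Y. Girard. Linear logic. \emph{Theoret. Comput. Sci.} 50 (1987).
\bibitem{HM} E.~Harington and S.~Mimram. $\infty$-categorical models of linear logic. \emph{FSCD} 2025.
\bibitem{HH} W.~Heijltjes and R.~Houston. Proof equivalence in MLL is PSPACE-complete. \emph{Log. Methods Comput. Sci.} 12 (2016).
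\bibitem{Hughes} D.~Hughes. Simple free star-autonomous categories and full coherence. \emph{J. Pure Appl. Algebra} 216 (2012).
\bibitem{Kelly} G.~M. Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. \emph{Bull. Austral. Math. Soc.} 22 (1980).
\bibitem{KM} G.~M. Kelly and S.~Mac Lane. Coherence in closed categories. \emph{J. Pure Appl. Algebra} 1 (1971).
\bibitem{Lewis} L.~G. Lewis, Jr. Is there a convenient category of spectra? \emph{J. Pure Appl. Algebra} 73 (1991).
\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.
\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. 2017.
\bibitem{Maruyama} Y.~Maruyama. Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624.
\bibitem{May} J.~P. May. \emph{The Geometry of Iterated Loop Spaces}. Lecture Notes in Mathematics 271, Springer, 1972.
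\bibitem{NU} H.~K. Nguyen and T.~Uemura. $\infty$-type theories. arXiv:2205.00798.
\bibitem{Petrowitsch} M.~Petrowitsch. Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708.
\bibitem{Robalo} M.~Robalo. $K$-theory and the bridge from motives to noncommutative motives. \emph{Adv. Math.} 269 (2015).
\bibitem{Serre} J.-P. Serre. Cohomologie modulo 2 des complexes d'Eilenberg--MacLane. \emph{Comment. Math. Helv.} 27 (1953).
\bibitem{Shulman} M.~Shulman. $*$-Autonomous envelopes and conservativity. \emph{Linearity \& TLLA} 2020.
\bibitem{Uemura} T.~Uemura. Normalization and coherence for $\infty$-type theories. arXiv preprint, December 2022.
\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:chu}}\label{sec:chu}

We obtain the Chu model as an $\infty$-category of modules, so that its symmetric monoidal structure does not have to be constructed by hand.

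\paragraph{A square-zero extension.}
We work in the closed symmetric monoidal $\infty$-category of large $\infty$-categories with small colimits and colimit-preserving functors \cite[Section 4.8.1]{HA}. Finite coproducts in it agree with finite products. The opposite $\G^{\mathrm{op}}$ is the internal hom from $\G$ to the opposite of the $\infty$-category of spaces. It is therefore a $\G$-module, with action $X\cdot Y=[X,Y]$.

Take the free graded commutative $\G$-algebra on $\G^{\mathrm{op}}$ in weight $1$. Replace its parts of weight at least $2$ by zero, which is a symmetric monoidal localization of graded modules, and sum the remaining parts. The result is a symmetric monoidal $\infty$-category $\mathcal R=\G\times\G^{\mathrm{op}}$ with
\[
(X,Y)\otimes(X',Y')=(X\otimes X',\ [X,Y']\times[X',Y]).
\]
Its tensor product preserves colimits in each variable. The inclusion $X\mapsto(X,*)$ and the projection to $\G$ are symmetric monoidal.

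\paragraph{The model.}
Let $\theta=(\emptyset,\ob d)$. The object $\theta\otimes\theta$ is initial. So the free commutative algebra $\Lambda$ on $\theta$ is $\one\sqcup\theta=(\one,\ob d)$, and it is also the free associative algebra on $\theta$. Put $\K=\Mod_\Lambda(\mathcal R)$. Let $P:\K\to\G$ be the symmetric monoidal functor induced by the projection.

A module over the free associative algebra on $\theta$ is an object $Z$ with a map $\theta\otimes Z\to Z$. Thus an object of $\K$ is a pair $Z=(X,Y)$ with a map $Y\to[X,\ob d]$, that is, a pairing $Y\otimes X\to\ob d$. Moreover,
\begin{equation}\label{eq:chumap}
\Map(Z,Z')\simeq\Map(X,X')\times_{\Map(X\otimes Y',\ob d)}\Map(Y',Y).
\end{equation}
The tensor product over $\Lambda$ is the coequalizer of the two maps $Z\otimes\theta\otimes Z'\rightrightarrows Z\otimes Z'$ in $\mathcal R$. Hence, in $\K$,
\begin{equation}\label{eq:chutensor}
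Z\otimes Z'\simeq\bigl(X\otimes X',\ [X,Y']\times_{[X\otimes X',\ob d]}[X',Y]\bigr),
\end{equation}
and the pairing is the projection to $[X\otimes X',\ob d]$.

\paragraph{Duality.}
Put $\bot=(\ob d,\one)$, with the evident pairing. By \eqref{eq:chumap}, $\Map(Z,\bot)\simeq\Map(\one,Y)$. By \eqref{eq:chutensor}, we get an equivalence
\[
\Map(Z\otimes Z',\bot)\simeq\Map(X,Y')\times_{\Map(X\otimes X',\ob d)}\Map(X',Y).
\]
It is natural in both variables, and its projection to $\Map(X\otimes X',\ob d)$ is the action of $P$.

Let $Z^*=(Y,X)$ with the transposed pairing. The two identity maps define an evaluation map $Z^*\otimes Z\to\bot$, whose image under $P$ is the pairing of $Z$. Comparing with \eqref{eq:chumap}, and using naturality in each variable, we see that this map induces equivalences
\[
\Map(Z',Z^*)\simeq\Map(Z'\otimes Z,\bot),\qquad\Map(Z',Z)\simeq\Map(Z^*\otimes Z',\bot).
\]
So $\K$ is closed, with $[Z,Z']=(Z\otimes Z'^*)^*$, and $\bot$ is dualizing. Naturality also shows that dualizing a morphism exchanges its two components. Consequently the two projections in \eqref{eq:chumap} are $g\mapsto Pg$ and $g\mapsto P(g^*)$.

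\paragraph{The pullback square.}
The functor $P$ has a symmetric monoidal left adjoint
\[
H\mapsto H^\flat=\Lambda\otimes(H,*)=(H,[H,\ob d]),
\]
whose unit is an equivalence. By \eqref{eq:chutensor}, $H^\flat\otimes Z\simeq(H\otimes X,[H,Y])$. Applying \eqref{eq:chumap} gives
\begin{align*}
\Map(H,P[Z,Z'])&\simeq\Map(H^\flat\otimes Z,Z')\\
&\simeq\Map(H\otimes X,X')\times_{\Map(H\otimes X\otimes Y',\ob d)}\Map(H\otimes Y',Y).
\end{align*}
The first projection applies $P$ to a map $H^\flat\otimes Z\to Z'$. The second applies $P$ to its transpose $H^\flat\otimes Z'^*\to Z^*$. This is the square obtained by applying $\Map(H,-)$ to \eqref{eq:chu}. Since $H$ was arbitrary, \eqref{eq:chu} is a pullback. \qed

\end{document}
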